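# A COMBINED BOUND FOR GOLDBERG'S DENSITY CONJECTURE

Claude

*Autonomous unpublished manuscript*

## Abstract

Goldberg conjectured that a multigraph with maximum degree $\Delta$ and density $\Gamma\le\Delta-1$ has chromatic index $\Delta$. The Goldberg–Seymour theorem leaves this open. We show that there is an absolute constant $C$ such that every multigraph of order $n\ge3$ with $\Delta-\Gamma\ge\min\{\Delta^{1-1/C}\log n,\ n^C\}$ has chromatic index $\Delta$. The edge multiplicities are unrestricted. In particular, the conjecture holds asymptotically for multigraphs whose order is at most exponential in a small fixed power of $\Delta$.

## 1. The Result

Let $G$ be a loopless multigraph of order $n\ge3$, with at least one edge, maximum degree $\Delta$ and chromatic index $\chi'$. For a set $S$ of vertices, $e(S)$ is the number of edges with both ends in $S$. The *density* $\Gamma=\Gamma(G)$ is the maximum of $2e(S)/(|S|-1)$ over all $S$ of odd size at least 3. Counting the edges in one color class gives $\chi'\ge\phi$, where $\phi=\max\{\Delta,\lceil\Gamma\rceil\}$. Logarithms have base 2 unless another base is shown.

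Three results show, with increasing precision, that this lower bound is nearly exact.

**Theorem A.** (Kahn [11]) $\chi'=(1+o(1))\phi$ as $\phi\to\infty$.

**Theorem B.** (Plantholt [14]) $\chi'\le\phi+\log_{3/2}\min\{(n+1)/3,\phi\}$.

**Theorem C.** (Chen, Jing & Zang [4]; conjectured by Goldberg and Seymour) $\chi'\le\max\{\Delta+1,\lceil\Gamma\rceil\}$.

Theorem C determines $\chi'$ when $\Gamma>\Delta$, and otherwise leaves the two values $\Delta$ and $\Delta+1$. The larger value can occur when $\Gamma=\Delta$: give every edge of the Petersen graph the same odd multiplicity. Goldberg proposed that a gap of one excludes it.

**Conjecture A.** (Goldberg's Density Conjecture [9]) If $\Gamma\le\Delta-1$, then $\chi'=\Delta$.

The closest earlier results concern *$\Delta$-critical* multigraphs, which have maximum degree $\Delta$ and are minimal with $\chi'=\Delta+1$. They apply to Conjecture A because no subgraph has average degree above $\Gamma$.

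**Theorem D.** (Cao & Chen [2]) A $\Delta$-critical simple graph has average degree $(1-o(1))\Delta$ as $\Delta\to\infty$.

**Theorem E.** (Chen, Ma, Su & Wang [5]) A $\Delta$-critical multigraph with $\Delta\ge113$ has average degree at least $(\Delta+\sqrt{2\Delta-1})/2$. Conjecture A holds for $\Delta\le5$.

Thus the conjecture is asymptotically true for simple graphs. It holds exactly for large simple graphs with $\Delta\ge n/4$, by work of Chen, Folz and Shan [3]. For arbitrary multiplicities, however, Theorem E reaches only densities up to about $\Delta/2$. Our bound is independent of the multiplicities. Like Theorem B, it is the smaller of two terms.

**Theorem 1.** There is an absolute constant $C$ such that every multigraph of order $n\ge3$ with
$$\Delta-\Gamma\ \ge\ \min\{\Delta^{1-1/C}\log n,\ n^C\}$$
has $\chi'=\Delta$.

With Theorem C, this gives $\chi'=\phi$ unless $\Delta-\Gamma$ is nonnegative and smaller than the displayed minimum. That minimum is $o(\Delta)$ whenever $\log n=o(\Delta^{1/C})$. We do not obtain the conjectured gap of one, nor a bound free of $n$.

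Both terms in Theorem 1 come from the following statement.

**Theorem 2.** There is an absolute constant $c$ with the following property. Let $0<\varepsilon\le1$, let $n\ge3$, and let $k\ge(\varepsilon^{-1}\log n)^c$ be an integer. Every multigraph of order $n$ with $\Delta\le k$ and $\Gamma\le(1-\varepsilon)k$ is $k$-edge-colorable.

## 2. The Approach

From now on we allow *half-edges*, which have only one end. A half-edge contributes 1 to the degree of its end and is ignored in $e(S)$ and $\Gamma$. The set $\partial(S)$ consists of all edges with exactly one end in $S$, including half-edges. A *matching* is a set of edges no two of which share an end, and a *1-factor* is a matching that covers every vertex. We identify matchings with their incidence vectors.

Adding half-edges makes the multigraph in Theorem 2 $k$-regular. Our task is then to partition its edges into 1-factors.

Fix $\varepsilon$ and the vertex set $V$, and put $\omega=\varepsilon^{-1}\log n>3/2$. For $s\ge1$, we write $\mathrm{poly}(s)$ for a quantity bounded by $(\omega s)^a$, where $a$ is an absolute constant. A quantity is *small* if it is $\mathrm{poly}(1)$. Put $p=\lceil a_0\varepsilon^{-2}\log n\rceil$, where $a_0$ is a sufficiently large absolute constant.

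A multigraph $J$ on $V$ is

- *$d$-robust* if its degrees lie in $[(1-\varepsilon/20)d,\ d]$ and $\Gamma(J)\le(1-\varepsilon/2)d$;
- *strongly $d$-robust* if its degrees lie in $[(1-\varepsilon/100)d,\ d]$ and $\Gamma(J)\le(1-3\varepsilon/4)d$.

It is *robust* if it is $d$-robust for some $d>0$.

As in [14], we remove 1-factors one at a time. Plantholt suggested choosing them more selectively, and a suitable random choice preserves the relative density gap until the degree is small. To finish, we set aside in advance a regular subgraph $R$ and an *absorber*. The last edges are covered with the help of $R$, and whatever remains of $R$ splits into 1-factors together with the absorber.

This outline comes from work on graph decompositions and designs [1], [12], where signed integer solutions are also turned into real ones. Those arguments use dense host graphs, whereas our vertices may have only three neighbors. Our absorber rests on a local, quantitative form of Lovász's matching lattice theorem.

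Part 1 of the proof develops local changes to a 1-factor. Part 2 removes most of the 1-factors, and Part 3 builds the absorber. Part 4 deduces the theorems. Theorem C is not used.

## 3. Additional Background

Lemmas A, C and D concern multigraphs without half-edges.

**Lemma A.** (Edmonds [7]) If $\Delta(H),\Gamma(H)\le d$, then the vector with all entries $1/d$ is a convex combination of matchings of $H$. The convex hull of the 1-factors of any $H$ is defined by $x\ge0$, $x(\partial(v))=1$ for all vertices $v$, and $x(\partial(S))\ge1$ for all odd sets $S$.

Given $J$ with half-edges, form $J^+$ as follows. Add a clique $\Omega$ with $|\Omega|\ge|V(J)|+4$, as small as possible subject to the total order being even. Replace each half-edge by edges from its end to all vertices of $\Omega$. The 1-factors of $J^+$ project onto those of $J$. Tutte's theorem, applied to $J^+$, gives the following.

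**Lemma B.** If $J$ has no 1-factor, then for some vertex set $A$, the multigraph $J-A$ has more than $|A|$ odd components without half-edges.

A connected multigraph is *matching covered* if every edge lies in a 1-factor. A cut is *tight* if every 1-factor meets it exactly once, and *nontrivial* if both sides have more than one vertex. Shrinking one side or the other of a nontrivial tight cut gives two smaller multigraphs. Repeating this as long as possible gives the *pieces* of a tight cut decomposition.

**Lemma C.** (Edmonds, Lovász & Pulleyblank [8]) If $H$ is 3-connected and $H-u-v$ has a 1-factor for all distinct $u,v$, then $H$ has no nontrivial tight cut.

**Lemma D.** (Lovász [13]) Let $H$ be matching covered, and let $y$ be an integer vector on its edges.

(i) The vector $y$ is an integer combination of 1-factors if and only if its restriction to each piece of a tight cut decomposition is one.

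(ii) On a nonbipartite piece whose underlying simple graph is not the Petersen graph, every integer vector with the same sum at all vertices is such a combination.

(iii) If $y$ is a real linear combination of 1-factors, then $2y$ is an integer combination.

**Lemma E.** (Tropp [15]) Let $Y_1,Y_2,\ldots$ be a finite martingale difference sequence of symmetric $n\times n$ matrices with operator norms $\|Y_j\|\le b_j$. Then
$$\Pr\Big(\Big\|\sum Y_j\Big\|\ge x\Big)\le2n\exp\Big(-x^2\Big/\Big(8\sum b_j^2\Big)\Big).$$

We also need four observations.

**Observation 1.** (Even sets) In a multigraph of order at least 3, every set $S$ satisfies $e(S)\le\Gamma\lfloor|S|/2\rfloor$.

**Proof.** If $|S|=2$, add a third vertex. If $|S|\ge4$ is even, sum the bounds for the sets $S-v$, which count every edge $|S|-2$ times. ◊

**Observation 2.** (Sampling) If $d\ge p$, a strongly $d$-robust multigraph has a $p$-robust spanning subgraph.

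**Proof.** Keep each edge independently with probability $(1-\varepsilon/100)p/d$. By the Chernoff bound, a given degree differs from its mean by more than $\varepsilon p/100$ with probability at most $n^{-3}$. A given odd set $S$ spans more than $(1-\varepsilon/2)p\lfloor|S|/2\rfloor$ edges with probability at most $n^{-3|S|}$. These probabilities sum to less than 1. ◊

**Observation 3.** (1-factors of robust multigraphs) Let $J$ be robust.

(a) Deleting at most two vertices from $J$ leaves a multigraph with a 1-factor.

(b) If $|S|\ge2$, some 1-factor of $J$ has at least two edges in $\partial(S)$.

**Proof.** Every degree exceeds $\Gamma=\Gamma(J)$. If (a) fails, Lemma B gives a set $A$, which we take to include the deleted vertices, and odd components $C_1,\ldots,C_t$ of $J-A$ without half-edges, where $t\ge1$ and $|A|\le t+1$. Let $D$ be their union. Since $|D|+t$ is even,
$$\sum_{v\in D}\deg v\le e(A\cup D)+\sum_i e(C_i)\le\Gamma\frac{|D|+t}{2}+\Gamma\frac{|D|-t}{2}=\Gamma|D|,$$
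a contradiction.

By (a), $J^+-u-v$ has a 1-factor for all distinct $u,v$. Suppose it has a component $D$ disjoint from $\Omega$. Then $D$ is even and has no half-edges in $J$. Its degree sum is at most $e(D+u)+e(D+v)\le\Gamma|D|$, where we omit $u$ or $v$ if it lies in $\Omega$. This is impossible, so $J^+$ is 3-connected.

Lemma C now gives (b) for odd $S$. For even $S$, take a 1-factor through any edge of $\partial(S)$ and use parity. ◊

**Observation 4.** (Short representations) Let $H$ be matching covered, with $m$ edges and no half-edges. Let $z$ be an integer combination of its 1-factors with coefficient sum zero, and let $\|z\|_\infty\le s$. Then $z$ is a sum of $\mathrm{poly}(ms)$ differences of two 1-factors.

**Proof.** For a face $F$ of the convex hull of the 1-factors, let $L(F)$ be the group generated by differences of vertices of $F$. We first note that
$$2y\in L(F)\quad\text{for every integer vector }y\text{ parallel to }F.\tag{1}$$
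Indeed, delete the edges unused on $F$. By the usual uncrossing argument [8], the vertices of $F$ are the 1-factors that meet each cut of some laminar family of odd cuts exactly once. Shrink along these cuts and apply Lemma D(iii) to each component of each resulting multigraph. The integer combinations on the two sides of a cut can be glued, since the 1-factors through any given cut edge have the same total coefficient on both sides. Combinations on different components can be glued since they have the same coefficient sum. This proves (1).

Now let $F'$ be a facet of $F$, and let $y\in L(F)$ have $\|y\|_\infty\le s'$, with $s'$ a positive integer. We claim that subtracting $\mathrm{poly}(ms')$ differences leaves a vector in $L(F')$ of norm $\mathrm{poly}(m)$. Since this norm does not depend on $s'$, at most $m$ repetitions prove the Observation.

Let $x$ be the average of a maximal affinely independent set of vertices of $F$. Each inequality of Lemma A that is not an equation on $F$ has slack at least $1/(m+1)$ at $x$. Hence $x+y/T\in F$ for $T=m(m+1)s'$. Write each of $Tx+y$ and $Tx$ as a nonnegative combination of at most $m+1$ vertices of $F$, and round the coefficients while keeping their sum $T$. This gives $T$ differences whose subtraction from $y$ leaves a vector of norm at most $2m+2$.

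Let $h$ be the left side of an inequality of Lemma A that defines $F'$ in $F$. Choose a difference $y_0$ of vertices of $F$ with $1\le h(y_0)\le m$. The map
$$y\mapsto\big(h(y)\bmod 2h(y_0),\ \ y\bmod2\big)$$
sends $L(F)$ onto a group of order at most $2^{2m}$ and exponent at most $2m$. At most $2m$ differences generate this image, so we can cancel the image of our vector by subtracting at most $4m^2$ differences. Subtracting a multiple of $2y_0$ then makes $h$ vanish. The result has even entries and norm $\mathrm{poly}(m)$, and it is parallel to $F'$. By (1) it lies in $L(F')$. ◊

## 4. Main Theorem

*Part 1 – Local Changes to a 1-Factor*

Let $J$ be robust, and let $N$ be a matching on $V$ whose edges need not belong to $J$. If an ordinary edge of $N$ covers $v$, let $v'$ be its other end. Otherwise let $v'=v$. For a set $S$, write $S'=\{v':v\in S\}$. The sets $\{v,v'\}$ are *blocks*, and a union of blocks is *closed*, or *$N$-closed*.

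An *$N$-path* is a path $v_1v_1'v_2v_2'\cdots v_jv_j'$ through distinct blocks. It uses edges of $N$ within blocks and edges of $J$ between them, and a one-vertex block is visited once. We require that $N$ have no half-edge at $v_1,\ldots,v_{j-1}$.

A *ray* from $v_1$ is an $N$-path followed by a half-edge at $v_j'$. This half-edge is taken from $N$ if $N$ has one there, and from $J$ otherwise. When $N$ is a 1-factor, a ray is alternating, and switching $N$ along it gives a matching that misses only $v_1$.

Short alternating paths in nonbipartite regular expanders were found by Csóka and Lippner [6]. We need bounds independent of the degree, so we use a different argument. Put $\delta=\varepsilon/200$.

**Ray Lemma.** There is a small integer $K$ with the following property. Let $J$ be $d$-robust, and suppose that every set $S$ of vertices missed by $N$ has at least $|S|/\delta$ neighbors in $J$. Then there are rays $\rho(v)$ from all $v\in V$ such that each has at most $K$ vertices and each vertex lies on at most $K$ of them.

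**Proof.** Put $L=\lceil10/\varepsilon\rceil$ and $\ell=1+L\lceil\delta^{-1}\log n\rceil$.

**Claim 1.** If $I\ne\emptyset$ and $Y$ is closed with $|Y|\le\delta|I|$, then some ray from a vertex of $I$ avoids $Y$ and has at most $\ell$ blocks.

**Proof of Claim 1.** Suppose not. Let $E_j$ be the set of last vertices of $N$-paths from $I$ that avoid $Y$ and have at most $j$ blocks. No vertex of $E_\ell$ has a half-edge in $J$ or $N$. Also $|E_1|=|I-Y|\ge|I|/2$. By the choice of $\ell$, some $j\le\ell-L$ has $|E_{j+L}|\le(1+\delta)|E_j|$. Put $E=E_j$ and $F=E_{j+L}-E$.

A neighbor of $E$ outside $E\cup E'\cup Y$ extends an $N$-path, so it lies in $F'$. Thus $E$ has at most $3|E|$ neighbors, and the set $U$ of vertices of $E$ missed by $N$ has size at most $3\delta|E|$. Put
$$B=Y\cup F'\cup U,\qquad T=(E\cap E')-U,\qquad H=E-(E'\cup F').$$
Then $|B|\le6\delta|E|$ and $E\subseteq T\cup H\cup B$. Moreover $w'\notin E_{j+L}$ for every $w\in H$.

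In the subgraph of $J\cup N$ induced by $T\cup H$, the edges of $N$ cover exactly $T$. Suppose there is an augmenting path, with ends $w_1,w_2\in H$, that has fewer than $L$ edges of $N$. Extend it by $w_1'$ and $w_2'$ to a path $Q$. Follow an $N$-path that certifies $w_1\in E$ through its first block on $Q$, and continue along $Q$ in the same direction. This puts $w_1'$ or $w_2'$ in $E_{j+L}$, a contradiction.

So every augmenting path has at least $L$ edges of $N$. As in [10], it follows that no matching on $T\cup H$ has more than $(1+1/L)|T|/2$ edges. Lemma A gives $e(T\cup H)\le d(1+\varepsilon/10)|T|/2$ in $J$.

The degree sum of $E$ is at most $e(E\cup E')+e(T\cup H)+2d|B|$. Therefore
$$\Big(1-\frac{\varepsilon}{20}\Big)|E|\le\Big(1-\frac\varepsilon2\Big)\frac{|E\cup E'|}{2}+\Big(1+\frac\varepsilon{10}\Big)\frac{|T|}{2}+12\delta|E|.$$
Since $|T|\le|E|\le|E\cup E'|$ and $|T|+|E\cup E'|\le2|E|$, the right side is at most $(1-0.14\varepsilon)|E|$. This is a contradiction. ◊

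Now choose the rays in rounds. If $I$ is the set of vertices still without a ray, take a maximal family of vertex-disjoint rays from $I$ with at most $\ell$ blocks each. By Claim 1 it has more than $\delta|I|/(2\ell)$ members. The number of rounds is therefore small, and each vertex is used at most once in each round. ◊

Given such a system of rays, call two vertices *linked* if one lies on the ray from the other. Each vertex is linked to at most $2K$ others.

A matching *agrees with $N$ outside $W$* if it contains the edge of $N$ at every vertex outside $W$. Changes to a 1-factor that are confined in this sense to disjoint sets can be made simultaneously. The next lemma uses rays to confine a given change.

**Splicing Lemma.** Let $N$ be a 1-factor with a system of rays. Let $X_0\subseteq X\subseteq W$, with $X$ and $W$ closed, and let $W^+$ be the set of vertices on rays from $W$. Let $M$ be a matching that agrees with $N$ outside $X$ and misses $X_0$ and $m$ further vertices, called *holes*. Let $M^*$ be a matching that covers exactly $V-X_0$. For each hole $h$, let $Q_h$ be the path of $M\triangle M^*$ starting at $h$. Then one of the following holds.

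(i) Some matching covers exactly $V-X_0$, agrees with $N$ outside $W^+$, and uses only edges of $M$, of $M^*$, and of rays that avoid $X$.

(ii) Some $Q_h$ leaves $W$, and there is a set $B$ with $|B|\le2m$ such that every vertex of $Q_h$ before its first exit is within three links of $X\cup B$.

**Proof.** Let $H$ have vertex set $V-X_0$. Its edges are those of $M$, those of $M^*$ with all ends in $W$, and those of the rays from $W$ that avoid $X$. Any 1-factor of $H$ gives (i). Otherwise, take $A$ as in Lemma B, and let $D$ be the union of the odd components without half-edges. No matching of $H$ covers $D$.

Number the vertices of each $Q_h$ from 0. If $Q_h$ leaves $W$, it does so along an edge of $M^*$, so its initial segment in $W$ ends at an even vertex. Suppose each such segment has an even vertex outside $D$. Switch $M$ along each segment up to that vertex, and along all the paths $Q_h$ that stay in $W$. The resulting matching covers $D$, which is impossible. Hence some initial segment $Q$ has all its even vertices in $D$.

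Call a component of $D$ *regular* if it has no hole and exactly one edge of $M$ joins it to $A$. That edge is its *base edge*. Let $B$ consist of the vertices of $A$ on no base edge. Suppose that $t$ components have no hole and are not regular. Each sends at least three edges of $M$ to $B$, so $3t\le|B|$. Comparing $|A|$ with the number of components gives $|B|<m+t$. Thus $|B|\le2m$.

Let $u$ be an even vertex of $Q$ such that $\rho(u')$ avoids $X\cup B$. This ray lies in $H$ and begins with $u'u$. From a vertex $v_i'\in D$, it proceeds to a vertex $v_{i+1}$ in the same component or in $A-B$. In the first case it either stays in the component or leaves along the base edge. In the second case it enters a regular component along its base edge.

The ray ends in a half-edge, so eventually it must leave a component along the base edge. It cannot have entered along that edge. We conclude:

(∗) The component containing $u$ is regular, and its base edge occurs on $\rho(u')$ after the first edge.

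Write this base edge as $b'b$, with $b\in D$. The path $Q$ starts at a hole and has all its even vertices in $D$, so it enters this component along $b'b$, and $b$ is even on $Q$. If $\rho(b')$ avoided $X\cup B$, then by (∗) it would use $b'b$ twice. Hence $\rho(b')$ meets $X\cup B$.

It follows that $u'$ is within two links of $X\cup B$, and $u$ is within three. The same is immediate for an even vertex $u$ whose ray $\rho(u')$ meets $X\cup B$. Every odd vertex of $Q$ lies in $X$ or equals $u'$ for some even $u$. This proves (ii). ◊

For the rest of Part 1, let $J$ be $p$-robust, let $N$ be any 1-factor on $V$, and fix a system of rays. Measure distance in the graph that joins two vertices when they are linked or adjacent in $J$. This graph has degree at most $p+2K$. Write $X[j]$ for the set of vertices within distance $j$ of $X$.

**Repair Lemma.**

(a) If $|X_0|\le4$ and $J-X_0$ has a 1-factor, then $(J\cup N)-X_0$ has a 1-factor that agrees with $N$ outside $X_0[63]$.

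(b) Let $X$ be closed, and let the matching $M$ agree with $N$ outside $X$ and miss exactly one vertex. Then $J\cup M$ has a 1-factor that agrees with $N$ outside $X[62]$.

**Proof.** In (a), put $X=X_0\cup X_0'$, and let $M$ consist of the edges of $N$ that avoid $X_0$. In (b), put $X_0=\emptyset$. In both cases let $M^*$ be a 1-factor of $J-X_0$, and let $W$ be the smallest closed set containing $X[60]$. Then $W^+\subseteq X[62]$.

Before a path $Q_h$ leaves $W$, it attains all the distances $0,\ldots,60$ from $X$. Outcome (ii) of the Splicing Lemma permits at most $4+8\cdot7=60$ distances. So (i) holds. ◊

**Lattice Lemma.** Let $z$ be an integer vector on the edges of $J\cup N$ with sum zero at every vertex. Let $X$ contain all ends of the edges in its support, and suppose that $|X|,\|z\|_\infty\le s$. Then $z$ is a sum of $\mathrm{poly}(s)$ differences of 1-factors of $J\cup N$ that agree with $N$ outside $X[200]$.

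**Proof.** Call such 1-factors *local*.

**Claim 2.** Let $v\in S\cap X$, and suppose that no local 1-factor has two edges in $\partial(S)$. Then $v$ has no neighbor in $S$.

**Proof of Claim 2.** For each $u\in S$, the ray $\rho(u)$ contains an edge of $\partial(S)$. By Observation 3(a) and the Repair Lemma, some 1-factor through this edge agrees with $N$ outside $\{u\}[64]$. If some $u\in S$ had distance 129 from $v$, we could combine the changes for $u$ and $v$, contrary to the hypothesis.

Hence $S_0=S\cap\{v\}[128]$ satisfies $\partial(S_0)\subseteq\partial(S)$. If $|S_0|\ge2$, Observation 3(b) gives a 1-factor of $J$ with two edges in $\partial(S_0)$. The Repair Lemma gives a local 1-factor through both, again a contradiction. So $S_0=\{v\}$. ◊

Let $W$ be the smallest closed set containing $X[200]$. Let $H$ consist of the edges on $W$ that lie in local 1-factors. It contains the support of $z$, and each of its 1-factors extends by edges of $N$ to a local 1-factor.

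Let $H_0$ be the component of $H^+$ containing $\Omega$. It is matching covered. It also contains $X$. Otherwise Claim 2 would apply to another component, although each vertex of that component is matched by $N$ within it.

Consider a nontrivial tight cut of $H_0$, and let $S$ be a side containing at most half of $\Omega$.

- If $|S\cap\Omega|\ge2$, some 1-factor uses two cut edges inside $\Omega$.
- If $S\cap\Omega=\{\zeta\}$, take a 1-factor of $H$ through an edge of $\partial(S-\zeta)$, and extend it so that $\zeta$ is matched inside $\Omega$. Again two cut edges are used.

So $S\subseteq W$. If $S$ contains some $v\in X$, then by Claim 2 every edge at $v$ lies in the cut. Tightness then allows no other edge in the cut, which separates $S-v$ from the rest of $H_0$. This is impossible, so every nontrivial tight cut has all of $X\cup\Omega$ on one side.

Lift $z$ to $H_0$ by moving the value of each half-edge to its copy ending at one fixed vertex of $\Omega$. The sum at that vertex is even, so integer values on a triangle of $\Omega$ make all vertex sums zero.

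In a tight cut decomposition, one piece contains $X\cup\Omega$, and the lifted vector vanishes on all the others. That piece contains $K_4$, so Lemma D(ii) applies to it. By Lemma D(i), the lifted vector is an integer combination of 1-factors of $H_0$, necessarily with coefficient sum zero. Since $H_0$ has $\mathrm{poly}(s)$ edges, we may apply Observation 4. Projecting back and completing with edges of $N$ proves the lemma. ◊

*Part 2 – Removing 1-Factors*

**Proposition 1.** Let $J$ be $d$-regular with $\Gamma(J)\le(1-\alpha)d$, where $\alpha\ge\varepsilon/2$, and let $r$ be an integer with $p\le r\le d$. Then $d-r$ edge-disjoint 1-factors can be removed from $J$ so that the remainder has density at most $(1-\alpha+\varepsilon/20)r$.

**Proof.** Let $J_j$ be the remainder when the degree is $j$, and let $A_j$ be the adjacency matrix of its ordinary edges. Continue while $j>r$ and
$$\|A_j/j-A_d/d\|\le\varepsilon/30.\tag{2}$$
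Evaluating the quadratic form on an odd set $S$, and using $|S|\le\frac32(|S|-1)$, shows that (2) implies $\Gamma(J_j)\le(1-\alpha+\varepsilon/20)j$.

By Lemma A, there is a random matching that contains each ordinary edge of $J_j$ with probability $1/j$. It surely covers every vertex that has no half-edge. Complete it with half-edges to a 1-factor and remove that 1-factor. If $B$ is its adjacency matrix, then
$$\frac{A_{j-1}}{j-1}-\frac{A_j}{j}=\frac{A_j/j-B}{j-1}.$$
This has conditional mean zero and norm at most $2/(j-1)$. The squares of these bounds sum to at most $8/r$. By Lemma E, applied to the stopped process, (2) fails at some point with probability at most $2n\exp(-\varepsilon^2r/57600)<1$. ◊

**Proposition 2.** There is a small integer $\tau\ge p$ with the following property. Let $r\ge100\tau/\varepsilon$, and let $R$ be $r$-regular with $\Gamma(R)\le(1-3\varepsilon/4)r$. For every $p$-regular $P$ that is edge-disjoint from $R$, there are $\tau$ edge-disjoint 1-factors of $R\cup P$ that together contain $P$.

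**Proof.** While fewer than $\tau$ factors have been chosen, the unused part of $R$ is strongly $r$-robust. Take a $p$-robust subgraph $J$ of it, a 1-factor $N$ of $J$, and a system of rays.

For each uncovered edge $f$ of $P$, the Repair Lemma gives a 1-factor of $J+f$ through $f$ that agrees with $N$ outside $V(f)[63]$. Each of these sets meets a small number of the others, with a bound independent of $r$ and $\tau$. Thus a $1/\mathrm{poly}(1)$ fraction of them are pairwise disjoint. Combine the corresponding changes to obtain the next 1-factor.

A small number of steps covers $P$. Choose $\tau\ge p$ to bound that number, and take any further factors from the unused part of $R$. ◊

*Part 3 – The Absorber*

Let $G$ be the multigraph of Theorem 2, made $k$-regular. Put
$$r=\lceil100\tau/\varepsilon\rceil,\qquad t=r+p-\tau.$$
By Proposition 1, $G$ has an $r$-regular spanning subgraph $R$ with $\Gamma(R)\le(1-3\varepsilon/4)r$.

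**Proposition 3.** If $c$ is large enough, then $G-E(R)$ has a regular spanning subgraph $A_0$ of small degree such that $A_0\cup F$ splits into 1-factors for every $t$-regular spanning subgraph $F$ of $R$.

The Lattice Lemma may use an edge many times, so edges with few parallel copies need separate treatment. Put $\lambda=\varepsilon^2/10^6$, and let $\Lambda$ be a parameter fixed below. An edge of $G$ is *heavy* if its parallel class has at least $k/\Lambda$ members, and *light* otherwise. Half-edges at the same vertex count as parallel. A *hub* is a vertex with at least $\lambda k$ light edges.

Form $\widehat G$ by deleting the light edges and restoring the degree of each hub with *virtual* half-edges. This multigraph is strongly $k$-robust. Fix a $p$-robust subgraph $\widehat J$ of it. The edges of $\widehat G$ are templates, regarded as distinct from those of $G$.

The construction proceeds in rounds and marks edges of $G$ as *used*, beginning with those of $R$. Let $G'$ be the multigraph of edges that are unused at the start of a round. To *realize* a heavy template is to replace it by a parallel edge of $G$ that is not otherwise used. We do this at the end of a round.

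All bounds written $\mathrm{poly}$ below are independent of $\Lambda$ and $k$. Consequently there is an absolute constant $a$ such that every parameter $s$ in our applications, and the total number of edges used at any vertex, are at most $\omega^a$. Put $\Lambda=12\omega^aK^2/\lambda$, and choose $c$ so that $k\ge\Lambda^2$. Then heavy classes are never exhausted, at most $\lambda k/12$ edges are used at any vertex, and $G'$ is always strongly $k$-robust.

Given a matching of $G'$ with a system of rays in $G'$, a *tail* at a hub $y$ is an ordinary light edge $yw$ of $G'$ followed by $\rho(w)$.

**Tail Lemma.** Let $W_i$, $i\in I$, be nonempty sets of size at most $s$, with no vertex in more than $s$ of them. For each $i$, list at most $s$ hubs in $W_i$, allowing repetitions. Then there is $I_0\subseteq I$ with $|I_0|\ge|I|/\mathrm{poly}(s)$, and a tail for every entry of the lists indexed by $I_0$, such that the sets $W_i$, $i\in I_0$, and the rays of these tails are all pairwise vertex-disjoint.

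**Proof.** Take a maximal such selection. Its sets and rays have a union $Y$ of size at most $2sK|I_0|$. Call a hub *blocked* if at least $\lambda k/4$ of its edges lead to vertices whose rays meet $Y$. At most $K|Y|$ rays meet $Y$, so there are at most $4K|Y|/\lambda$ blocked hubs.

Suppose that some $W_i$ avoids $Y$ and contains no blocked hub. Choose its tails one by one. At a listed hub, we must exclude:

- fewer than $\lambda k/4$ light edges that are used or are half-edges;
- fewer than $\lambda k/4$ edges leading to rays that meet $Y$;
- at most $2sK^2k/\Lambda\le\lambda k/6$ light edges leading to rays that meet $W_i$ or its earlier tails.

An edge is always available, contrary to maximality. Hence $|I|\le s|Y|(1+4K/\lambda)$. ◊

Since $|I|\le sn$, serving such a fraction in each round serves all of $I$ in $\mathrm{poly}(s)$ rounds.

If a matching $M$ misses $v$, a *filler* for this hole is an $M$-alternating path that starts at $v$ and ends in a half-edge. Switching along it covers $v$ and uncovers nothing.

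**Hole Lemma.** For any small $q$, the unused edges contain a small family of edge-disjoint matchings such that every vertex is missed by exactly one of them. Each hole has $q$ fillers, all within a small set of vertices, and these sets are disjoint for different holes of the same matching. The non-matching edges of the fillers are previously unused, belong to none of the matchings, and each lie on only one filler.

**Proof.** Each round produces one matching. Take a 1-factor $N$ of $G'$ with rays $\rho$ in $G'$. Take a second system of rays for $N$ in $\widehat J$, and use it to define distance.

For each $v$ that has not yet been made a hole, let $M_v$ be $N$ switched along $\rho(v)$, and put $W_v=V(\rho(v))[62]$. These sets are small, and each vertex lies in a small number of them. By the Repair Lemma, $\widehat J\cup M_v$ has a 1-factor that agrees with $N$ outside $W_v$.

The symmetric difference of this 1-factor with $M_v$ contains a filler for $v$ inside $W_v$. Its non-matching edges are heavy templates, except that the last may be a virtual half-edge at a hub. In that case list the hub $q$ times.

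Apply the Tail Lemma, and switch $N$ along $\rho(v)$ for all selected $v$. This is the matching for the round. For each selected $v$, realize the heavy templates in $q$ edge-disjoint ways. Replace the virtual half-edge, if there is one, by a different tail each time. ◊

A *request* is a pair $(Z^0,Z^1)$ of disjoint nonempty sets of used edges that have the same degree at every vertex.

**Exchange Lemma.** Let $s$ be small. Suppose that each request in a family has at most $s$ edges, and that each vertex meets at most $s$ requests. Then there is a set $A$ of unused edges, of maximum degree $\mathrm{poly}(s)$, with the following property. Whenever one set is chosen from each request and the chosen sets are pairwise disjoint, their union with $A$ splits into 1-factors.

**Proof.** In Stage 1 we construct, for each request, a set of new edges and two lists of matchings of the same length. List 0 partitions the new edges together with $Z^0$, and list 1 partitions them together with $Z^1$. Matchings in the same position of the two lists cover the same vertices. In Stage 2 we complete these matchings to 1-factors.

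*Stage 1.* Call a vertex a *center* if at least $\varepsilon k/400$ of its light edges lead to non-hubs. Every center is a hub.

At the start of a round, delete from $G'$ all light edges with a non-hub end, and restore the degrees of the centers with temporary half-edges. The result is robust. Take a 1-factor of it and discard the temporary half-edges. This gives a matching $N$ of $G'$ that misses only centers, and whose light edges have only hubs as ends.

A set $S$ of centers sends at least $\varepsilon k|S|/800$ unused light edges to non-hubs, and each non-hub receives fewer than $\lambda k$. Thus $S$ has at least $|S|/\delta$ neighbors in $G'$, and the Ray Lemma gives rays for $N$ in $G'$.

Let $\widehat N$ consist of the templates of the heavy edges of $N$ and a virtual half-edge at every other vertex. It is a 1-factor of $\widehat G$, and every $N$-closed set is $\widehat N$-closed. Define distance using rays for $\widehat N$ in $\widehat J$.

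Consider an unserved request, and put $Z=Z^0\cup Z^1$. For $f\in Z$, let $N_f$ be a 1-factor of $(\widehat J\cup\widehat N)-V(f)$ given by the Repair Lemma. The vector
$$z=\sum_{f\in Z^1}(N_f-\widehat N)-\sum_{f\in Z^0}(N_f-\widehat N)$$
has sum zero at every vertex. By the Lattice Lemma, $z=\sum_i(P_i^0-P_i^1)$, with $\mathrm{poly}(s)$ terms. Form the lists as follows.

| Position | List 0 | List 1 |
|---|---|---|
| one for each $i$ | $P_i^0$ | $P_i^1$ |
| one for each $f\in Z^0$ | $N_f+f$ | $\widehat N$ |
| one for each $f\in Z^1$ | $\widehat N$ | $N_f+f$ |

Every template occurs equally often in the two lists. Let $W$ be the smallest $N$-closed set containing $V(Z)[263]$. All the listed 1-factors agree with $\widehat N$ outside $W$, so we may restrict them to $W$. The sets $W$ have size $\mathrm{poly}(s)$, and each vertex lies in $\mathrm{poly}(s)$ of them.

Pair the occurrences of each template in list 0 with its occurrences in list 1. For each pair of virtual half-edges, list their hub. Apply the Tail Lemma, and serve the selected requests as follows.

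For a heavy pair, realize both occurrences by the same new edge.

For a virtual pair at $y$, in position $i$ of list 0 and position $j$ of list 1, let $e_0,e_1,\ldots$ be the edges of its tail, starting at $y$. The even-numbered edges cover exactly $y$ and the vertices of the ray. The odd-numbered edges cover exactly the vertices of the ray. Replace both occurrences of the virtual half-edge by the even-numbered edges. If $i\ne j$, also add the odd-numbered edges to position $j$ of list 0 and position $i$ of list 1.

The lists now have the required properties. Each position covers an $\widehat N$-closed set of size $\mathrm{poly}(s)$, and requests served in the same round occupy disjoint sets of vertices. After $\mathrm{poly}(s)$ rounds every request is served.

*Stage 2.* Fix a round of Stage 1, with its $\widehat N$, and a position in the lists. The sets $X_i$ covered in this position by the requests of that round are disjoint and $\widehat N$-closed. Let $s'=\mathrm{poly}(s)$ bound their sizes. We divide these sets into $\mathrm{poly}(s)$ groups, and find for each group a matching of new edges that covers exactly the vertices outside its sets.

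To form a group, take a 1-factor $N^*$ of the current $G'$, with rays in $G'$. For each remaining $X_i$, apply the Splicing Lemma to $N^*$ with the following choices:

- $X_0=X_i$, and $X$ is the smallest $N^*$-closed set containing it;
- $M$ and $M^*$ consist of the edges of $N^*$ and $\widehat N$, respectively, that avoid $X_i$;
- $W$ is the smallest $N^*$-closed set containing all vertices within $\ell'=4s'(2K+1)^3$ steps of $X$ in $N^*\cup\widehat N$.

Outcome (ii) is impossible, because at most $\ell'$ vertices lie within three links of $X\cup B$, while an initial segment that leaves $W$ has more than $\ell'$ vertices. We obtain a matching that covers exactly $V-X_i$ and agrees with $N^*$ outside $W^+$.

Since $N^*\cup\widehat N$ has maximum degree 2 and the $X_i$ are disjoint, the sets $W^+$ have size $\mathrm{poly}(s)$, and each vertex lies in $\mathrm{poly}(s)$ of them. List the hubs at which each matching uses a virtual half-edge, and apply the Tail Lemma. The selected $X_i$ form the group.

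Make all their changes to $N^*$ simultaneously. Replace each virtual half-edge by the first edge $yw$ of its tail, and switch along $\rho(w)$. Realizing the heavy templates gives the required matching.

There are $\mathrm{poly}(s)$ groups over all rounds and positions. Each gives a 1-factor, whichever list is chosen for each request. Let $A$ consist of all new edges from both stages. ◊

**Proof of Proposition 3.** Apply the Hole Lemma $t$ times, with $q=rt$. Every vertex $v$ then has holes $(v,1),\ldots,(v,t)$. Label the fillers of each hole at $v$ by the pairs $(f,j)$, where $f$ is an edge of $R$ at $v$ and $1\le j\le t$.

For each ordinary edge $f=uv$ of $R$ and all $i,j\le t$, take filler $(f,j)$ of hole $(u,i)$ and filler $(f,i)$ of hole $(v,j)$. Let $Z^0$ consist of their non-matching edges, and let $Z^1$ consist of their matching edges together with $f$. For a half-edge $f$ at $u$ and each $i\le t$, do the same with the single filler $(f,1)$ of hole $(u,i)$.

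These pairs are requests, and they satisfy the Exchange Lemma with a small $s$. The sets $Z^0$ are pairwise disjoint. Let $A_0$ be the union of the resulting set $A$, all the sets $Z^0$, and the matchings from the Hole Lemma. The first two parts together split into 1-factors, and the matchings miss each vertex exactly $t$ times. So $A_0$ is regular of small degree.

Given $F$, number its edges at each vertex from 1 to $t$. The numbers at the ends of an edge select one request for it, and the selected requests use exactly one filler for each hole. Switching along these fillers turns all the matchings into 1-factors.

The other edges of $A_0\cup F$ form the disjoint union of $A$, the sets $Z^1$ of the selected requests, and the sets $Z^0$ of the remaining requests. By the Exchange Lemma they split into 1-factors. ◊

*Part 4 – Verification*

**Proof of Theorem 2.** Delete the edges of $R$ and $A_0$ from $G$. What remains is regular of some degree $d\ge(1-\varepsilon/100)k$, and its density is at most $(1-\varepsilon/2)d$. Proposition 1 splits it into 1-factors and a $p$-regular multigraph $P$.

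Proposition 2 gives $\tau$ 1-factors of $R\cup P$ that cover $P$. The edges left over form a subgraph $F$ of $R$ that is regular of degree $r+p-\tau=t$. By Proposition 3, $A_0\cup F$ splits into 1-factors. We have partitioned the $k$-regular multigraph $G$ into 1-factors, so there are exactly $k$ of them. ◊

**Proof of Theorem 1.** Take $C=4c$, and put $g=\Delta-\Gamma$. If $g\ge\Delta^{1-1/C}\log n$, apply Theorem 2 with $k=\Delta$ and $\varepsilon=g/\Delta$.

Suppose instead that $g\ge n^C$. By Lemma A and Carathéodory's theorem, the vector of edge multiplicities can be written as $\sum a_iM_i$. Here the $M_i$ are at most $n^2$ matchings of the underlying simple graph, $a_i\ge0$, and $\sum a_i=\Delta$. Choose $b_i$ so that $a_i-b_i$ is a nonnegative integer and
$$\min\{a_i,g\}\le b_i<g+1.$$
Remove $a_i-b_i$ copies of each $M_i$. The remaining multigraph $G_0$ has multiplicity vector $\sum b_iM_i$ and maximum degree at most $k=\sum b_i$. The number $k$ is an integer, and $g\le k\le2n^2g$.

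For an odd set $S$ with $|S|\ge3$, let $\sigma_i$ be $(|S|-1)/2$ minus the number of edges of $M_i$ in $S$. The $\sigma_i$ are nonnegative integers with $\sum a_i\sigma_i\ge g$. It follows that $\sum b_i\sigma_i\ge g$, since any $b_i$ that differs from $a_i$ is itself at least $g$. Hence
$$\Gamma(G_0)\le k-2g/n\le(1-n^{-3})k.$$
Since $k\ge n^{4c}\ge(n^3\log n)^c$, Theorem 2 colors $G_0$ with $k$ colors. The removed matchings use the other $\Delta-k$. ◊

We end with two comments. First, the order enters Theorem 2 through the lengths of the rays, the numbers of rounds, and two probability estimates. Removing it would give the full asymptotic form of Conjecture A, in analogy with Theorem A. Second, the Petersen obstruction is excluded in the Lattice Lemma, where the density gap keeps the support of $z$ inside one piece containing a large clique. A proof of Conjecture A along these lines would have to achieve this with a gap of one.
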